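\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\ord}{ord}

\title{Shifted Bailey pairs and a Bailey tree of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Bailey chain exists for every root system $\mathrm{A}_{r-1}$, but the Bailey tree, which introduces the highest weight into Rogers--Ramanujan type identities, was known only for $r=2,3$. We construct one for all $r$, which solves a problem of Warnaar. Its branches are indexed by skew diagrams and are free of subtractions. Applied to shifted Bailey pairs, it gives identities of Kanade--Russell type for every rank, modulus and dominant weight, in terms of a terminating sum that does not depend on the weight. We also extend Warnaar's Rogers--Selberg identity to all ranks.
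\end{abstract}

\maketitle

\section{Introduction}

The Andrews--Gordon identities \cite{A1}
\begin{equation}\label{ag}
\sum_{n_1\geq\dots\geq n_k\geq0}\frac{q^{n_1^2+\dots+n_k^2+n_{a+1}+\dots+n_k}}{(q)_{n_1-n_2}\cdots(q)_{n_{k-1}-n_k}(q)_{n_k}}
=\frac{(q^{2k+3};q^{2k+3})_\infty\,\theta(q^{a+1};q^{2k+3})}{(q)_\infty},
\end{equation}
where $0\leq a\leq k$, are usually proved with two tools. The Bailey chain \cite{A2} raises the modulus. The Bailey lattice \cite{AAB} produces the parameter $a$, which is the highest weight of the $\mathrm{A}_1^{(1)}$-module behind the product. Andrews, Schilling and Warnaar \cite{ASW} found the chain of type $\mathrm{A}_2$, and Kanade and Russell \cite{KR} conjectured the corresponding identities for a two-parameter family of weights. Warnaar \cite{W2} proved their conjecture, as well as an $\mathrm{A}_2$ Rogers--Selberg identity, by building the analogue of the relevant part of the lattice, which he calls the \emph{Bailey tree}.

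In \cite[Section~9]{W2} he asks for both results in type $\mathrm{A}_{r-1}$ and states two open problems. The first is to lift the $\mathrm{A}_{r-1}$ Bailey chain, known from \cite{FFJMM,W1}, to a tree. The second is to find a manifestly positive form of the terminating sums from which the iteration starts. We solve the first problem and deduce both families of identities in every rank. We do not solve the second.

We begin with notation. The base $q$ is a formal variable, and $\ord$ is the order of a Laurent series in $q$. We write
$$(a)_\infty=(a;q)_\infty:=\prod_{j\geq0}(1-aq^j),\qquad (a)_k:=\frac{(a)_\infty}{(aq^k)_\infty}\quad(k\in\Z),$$
and $\theta(a;p):=(a;p)_\infty(p/a;p)_\infty$. Fix $r\geq2$. For $n\in\Z^{r-1}$ we always set $n_0=n_r=0$, and
$$|n|:=\sum_i n_i,\qquad Q(n):=\sum_i(n_i^2-n_in_{i+1}),\qquad (q)_n:=\prod_i(q)_{n_i}.$$
Vectors are compared componentwise, so $1/(q)_n=0$ unless $n\geq0$. For $x=(x_1,\dots,x_r)$ put $z_i:=x_{i+1}/x_i$ and
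$$\ga_n=\ga_n(x):=z^nq^{Q(n)},\qquad B(n,m):=\frac{\ga_m}{(q)_{n-m}},\qquad D(x):=\prod_{1\leq i<j\leq r}(qx_j/x_i)_\infty.$$
To $y\in\Z^{r-1}$ we attach $X=(X_1,\dots,X_r)$, where $X_i:=x_iq^{y_{i-1}-y_i}$. Symmetric functions are denoted as in \cite{M2}.

A bilateral Bailey pair related to $a$, in the sense of \cite{BMS}, satisfies
\begin{equation}\label{bbp}
\beta_n=\sum_{y\leq n}\frac{\alpha_y}{(q)_{n-y}(aq)_{n+y}}\qquad(n\in\Z).
\end{equation}
Jouhet \cite{J} called it a \emph{shifted} pair when $a=q^m$ with $m\in\N$. His point is that \eqref{bbp} is then a finite sum although $\alpha$ lives on all of $\Z$, so that the triple product identity can be applied to $\alpha$ directly. We use the same idea, with the root lattice in place of $\Z$ and Macdonald's identity in place of the triple product.

Let $\Phi_n(x)$ be the rational functions, zero unless $n\geq0$, determined by
\begin{equation}\label{phi}
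\Phi_0=1,\qquad \Phi_n=\sum_m B(n,m)\Phi_m,
\end{equation}
and let $\Phi_{n;y}:=\Phi_{n-y}(X)D(X)/D(x)$. We call $(\alpha,\beta)$ an \emph{$\mathrm{A}_{r-1}$ Bailey pair related to $x$} if
\begin{equation}\label{pair}
\beta_n=\sum_{y\leq n}\Phi_{n;y}\,\alpha_y\qquad(n\in\Z^{r-1}).
\end{equation}
For $r=2$ this is \eqref{bbp} with $a=z_1$. We always work in one of two cases.
\begin{itemize}
\item[(G)] The $x_i$ are indeterminates, and $\alpha_y=0$ unless $y\geq0$.
\item[(S)] $x_i=q^{h_i}$ with integers $h_1\leq\dots\leq h_r$, and $y$ runs over all of $\Z^{r-1}$. We then speak of a \emph{shifted} pair. By Corollary~\ref{cons}, the sum \eqref{pair} is well defined and finite.
\end{itemize}

A \emph{tableau} of shape $\la/\mu$ will be a filling $T$ with entries in $\{1,\dots,r\}$ that decrease weakly along rows and strictly down columns. Their generating function is $s_{\la/\mu}$. Given an integer $d$, the box in row $s$ and column $c$ has \emph{time} $c-s+d$. For vectors $n^{(t)}\in\Z^{r-1}$, let $w(T)$ be the product over the boxes of
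\begin{equation}\label{weight}
x_i\,q^{\,n^{(t-1)}_{i-1}-n^{(t)}_i},\qquad\text{where $i$ is the entry and $t$ is the time of the box.}
\end{equation}

\begin{Theorem}[$\mathrm{A}_{r-1}$ Bailey tree]\label{tree}
Let $L\geq1$, and suppose that all boxes of $\la/\mu$ have times in $\{1,\dots,L\}$. If $(\alpha,\beta)$ is an $\mathrm{A}_{r-1}$ Bailey pair related to $x$, then so is $(\alpha',\beta')$, where
$$\alpha'_y=\ga_y^L\,s_{\la/\mu}(X)\,\alpha_y$$
and
$$\beta'_n=\sum_{n=n^{(0)}\geq n^{(1)}\geq\dots\geq n^{(L)}}\beta_{n^{(L)}}\prod_{t=1}^LB\big(n^{(t-1)},n^{(t)}\big)\sum_Tw(T),$$
with $T$ running over the tableaux of shape $\la/\mu$.
\end{Theorem}

The empty diagram gives the chain. In applications one lets $n\to\infty$, and one wants to spend as few steps as possible. In that limit a partition $\la$ with at most $r$ parts costs only $\la_1$ steps. Take $d=1$ and call a tableau of shape $\la$ \emph{admissible} if every box $(s,c)$ with $s\geq c$ has the smallest possible entry, namely $\la'_c-s+1$. Set
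$$F_\la:=\sum_{T\text{ admissible}}w(T).$$
The vectors $n^{(t)}$ with $t\leq0$ cancel in each of these weights, so $F_\la$ depends only on $n^{(1)},\dots,n^{(\la_1)}$. For example,
\begin{align*}
x^{-\la}F_\la&=q^{-n_j^{(1)}-\dots-n_j^{(a)}}&&\text{for }\la=(a^j),\\
x^{-\la}F_\la&=q^{-n_3^{(1)}}\Big(q^{-n_1^{(2)}}+z_1q^{n_1^{(1)}-n_2^{(2)}}+z_1z_2q^{n_2^{(1)}-n_3^{(2)}}\Big)&&\text{for }\la=(2,1,1).
\end{align*}
If signs are allowed, one step is enough. Let $P_\nu:=P_\nu(x;q^{-1},0)$ be the $q$-Whittaker polynomials of base $q^{-1}$ in $r$ variables, and write $s_\la=\sum_\nu c_{\la\nu}P_\nu$. The $c_{\la\nu}$ are inverse Kostka--Foulkes polynomials in $q^{-1}$. Set
$$G_\nu:=x^\nu q^{-\sum_{i<r}(\nu_i-\nu_{i+1})n_i^{(1)}},\qquad R_\la:=\sum_\nu c_{\la\nu}G_\nu.$$

\begin{Theorem}[Limiting form of the tree]\label{limit}
Let $k\geq1$ and let $\la$ have at most $r$ parts. Let $F=F_\la$ with $\la_1\leq k$, or $F=R_\la$ with no restriction on $\la_1$. For every $\mathrm{A}_{r-1}$ Bailey pair related to $x$,
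\begin{equation}\label{lim}
\sum_{n^{(1)}\geq\dots\geq n^{(k)}}\frac{\ga_{n^{(1)}}\cdots\ga_{n^{(k)}}\,F\,\beta_{n^{(k)}}}{\prod_{t=1}^{k-1}(q)_{n^{(t)}-n^{(t+1)}}}=\frac{1}{D(x)}\sum_y\ga_y^k\,s_\la(X)\,\alpha_y,
\end{equation}
provided that $\alpha_y\in\Q(q)[[z]]$ in case \textup{(G)}, and that $\alpha_y\in\Q((q))$ with $\ord(\ga_y^k\alpha_y)/\|y\|\to+\infty$ as $\|y\|\to\infty$ in case \textup{(S)}.
\end{Theorem}

\begin{Remark}
The trees of \cite{W2} are written as deformations of $\Phi_n$, and so look different from Theorem~\ref{tree}. Their role is to insert a Weyl character on the $\alpha$-side at the price of an explicit factor in the multisum, which is what \eqref{lim} does. For $r=3$ Warnaar's factor is a difference of two monomials. For general $r$ he expected generalised Kostka polynomials to be involved, because of the character formulas of Ardonne, Kedem and Stone \cite{AKS}, whose coefficients have both signs. The factor $R_\la$ is of that nature, while $F_\la$ is a sum of monomials. Ding and Sun \cite{DS} recently multiplied a $\mathrm{B}_2$ Bailey pair by a character, with the new $\beta$ given by its defining sum.
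\end{Remark}

\begin{Remark}
The monomials \eqref{weight} are those of the tableau formula for transfer matrices and $q$-characters \cite{BR,FR}, and admissibility resembles the truncation of \cite{HL}. Di Francesco and Kedem \cite{DK} showed that the $q$-Toda Hamiltonians are conserved quantities of the recursion underlying such multisums. These works suggested the form of Theorem~\ref{tree}, but we use none of their results.
\end{Remark}

The plan is the following. Section~2 establishes the properties of $\Phi_{n;y}$ that make shifted pairs available in every rank. Section~3 proves Theorems~\ref{tree} and~\ref{limit} by summation by parts. Section~4 applies them to the unit pair and to a family of shifted pairs. Section~5 lists what remains open.

\section{Shifted Bailey pairs of higher rank}

In the next three propositions $x$ is generic. All matrices are indexed by $\Z^{r-1}$, and their $(n,m)$ entry vanishes unless $m\leq n$.

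\begin{Proposition}\label{eigen}
We have $\sum_mB(n,m)\Phi_{m;y}=\ga_y\Phi_{n;y}$. More generally, if a matrix $O$ commutes with $B$, then $\sum_mO(n,m)\Phi_{m;y}=O(y,y)\Phi_{n;y}$.
\end{Proposition}
\begin{proof}
The first claim follows from \eqref{phi} and $\ga_{m+y}(x)=\ga_y(x)\ga_m(X)$. If $f$ is supported on $n\geq y$ and $Bf=\ga_yf$, then $(\ga_y-\ga_n)f_n=\sum_{m<n}B(n,m)f_m$, so $f$ is determined by $f_y$. Apply this to $f=O\Phi_{\,\cdot\,;y}$.
\end{proof}

Let $\varepsilon_p$ be the $p$th unit vector and $(S_pf)_n:=f_{n+\varepsilon_p}$. For $I\subseteq\{1,\dots,r\}$ put
$$I^-:=\{1\leq p<r:\ p\in I,\ p+1\notin I\},\qquad I^+:=\{1\leq p<r:\ p\notin I,\ p+1\in I\},$$
$$\xi_I(n):=\prod_{i\in I}x_iq^{n_{i-1}-n_i}=\prod_{i\in I}x_i\prod_{p\in I^+}q^{n_p}\prod_{p\in I^-}q^{-n_p},$$
and
$$H_j:=\sum_{|I|=j}\xi_I(n)\prod_{p\in I^-}(1-S_p^{-1}),\qquad H_j^*:=\sum_{|I|=j}\xi_I(n)\prod_{p\in I^+}(1-S_p).$$

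\begin{Proposition}\label{toda}
Whenever the sums converge,
\begin{equation}\label{adj}
\sum_n\ga_n\,g_n\,(H_jf)_n=\sum_n\ga_n\,(H_j^*g)_n\,f_n.
\end{equation}
Moreover $H_j\Phi_{\,\cdot\,;y}=e_j(X)\Phi_{\,\cdot\,;y}$.
\end{Proposition}
\begin{proof}
Let $E\subseteq I^-$ and $\varepsilon_E:=\sum_{p\in E}\varepsilon_p$, and let $J$ arise from $I$ by replacing each $p\in E$ by $p+1$. The map $(I,E)\mapsto(J,E)$ is a bijection onto the pairs with $E\subseteq J^+$. No two elements of $E$ are adjacent, whence $\ga_{n+\varepsilon_E}\,\xi_I(n+\varepsilon_E)=\ga_n\,\xi_J(n)$. Expanding the products and shifting $n$ by $\varepsilon_E$ gives \eqref{adj}.

Both $1-S_p^{-1}$, acting on $n$, and $1-S_p$, acting on $m$, multiply $1/(q)_{n-m}$ by $q^{n_p-m_p}$. By \eqref{adj}, the $(n,m)$ entries of $H_jB$ and $BH_j$ are therefore both equal to
$$B(n,m)\sum_{|I|=j}\ \prod_{i\in I}x_i\prod_{p\in I^+}q^{n_p}\prod_{p\in I^-}q^{-m_p}.$$
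Now apply Proposition~\ref{eigen}.
\end{proof}

Put $\Theta_n(x):=D(x)\Phi_n(x)$, with $\Theta=1$ if $r=1$, and $x':=(x_1,\dots,x_{r-1})$.

\begin{Proposition}\label{branch}
With $m_0=m_{r-1}=0$, we have
\begin{equation}\label{br}
\Theta_n(x)=\sum_{m\in\N^{r-2}}\ga_m(x')\,\Theta_m(x')\prod_{i=1}^{r-1}\frac{(q^{1+n_i-m_{i-1}}x_r/x_i)_\infty}{(q)_{n_i-m_i}}.
\end{equation}
\end{Proposition}
\begin{proof}
Call the product $g(n,m)$. For $1\leq i\leq r-1$,
\begin{align*}
g(n-\varepsilon_i,m)&=(1-q^{n_i-m_i})(1-q^{n_i-m_{i-1}}x_r/x_i)\,g(n,m),\\
g(n,m+\varepsilon_{i-1})&=(1-q^{n_{i-1}-m_{i-1}})(1-q^{n_i-m_{i-1}}x_r/x_i)\,g(n,m)\qquad(i\geq2).
\end{align*}
Hence $H_1$, acting on $n$, multiplies $g$ by $x_r+\Sigma$, and the operator $H_1^*$ in the variables $x'$, acting on $m$, multiplies $g$ by $\Sigma$, where
$$\Sigma=\sum_{i=1}^{r-1}\big(x_iq^{n_{i-1}-m_i}+x_rq^{n_i-m_i}-x_rq^{n_{i-1}+n_i-m_{i-1}-m_i}\big).$$
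By Proposition~\ref{toda}, the right-hand side $f_n$ of \eqref{br} satisfies $H_1f=e_1(x)f$. It is supported on $n\geq0$, and $f_0=D(x)$. These conditions determine $f$, because the coefficient $\sum_ix_i(q^{n_{i-1}-n_i}-1)$ of $f_n$ in the recursion is nonzero for $n\neq0$. They are also satisfied by $\Theta$.
\end{proof}

\begin{Corollary}\label{cons}
\textup{(i)} The rational function $\Phi_{n;y}$ is regular at each point $x_i=q^{h_i}$ of type \textup{(S)}. There, $\Phi_{n;y}/\prod_{i<j}(q)_{h_j-h_i}$ has nonnegative coefficients, and for fixed $y$ its order is bounded below. It vanishes unless
\begin{equation}\label{supp}
n_p-(h_1+\dots+h_p)\geq\sum_{j\in J}(y_j-y_{j-1}-h_j)\qquad\text{for all $1\leq p<r$ and $|J|=p$.}
\end{equation}
In particular, for fixed $n_1$ only finitely many $y$ contribute to \eqref{pair}.

\textup{(ii)} In both cases \textup{(G)} and \textup{(S)}, $\sum_n\ga_n\Phi_{n;y}=\ga_y/D(x)$.
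\end{Corollary}
\begin{proof}
Iterating \eqref{br} writes $\Phi_{n;y}=\Theta_{n-y}(X)/D(x)$ as a finite sum. Each term is a product of factors $\ga_m(X_1,\dots,X_l)$, factors $1/(q)_a$, and one factor $1/(qx_j/x_i)_b$ with $b\in\Z$ for each pair $i<j$. At $x_j/x_i=q^h$ with $h\geq0$, the last factor equals $(q)_h/(q)_{h+b}$. This gives regularity and positivity. The bound on the order holds because $Q$ is positive definite.

Write $X_j=q^{-\mu_j}$. A nonzero term in \eqref{br} for $\Theta_n(X)$ has $n_p\geq m_p$ and $n_p+\mu_p\geq m_{p-1}+\mu_r$. By induction on $r$, distinguishing $r\notin J$ and $r\in J$, we find that $\Theta_n(X)\neq0$ implies $n_p+\mu_1+\dots+\mu_p\geq\sum_{j\in J}\mu_j$. Replacing $n$ by $n-y$ gives \eqref{supp}. For $p=1$ this bounds above the numbers $y_j-y_{j-1}$, whose sum is $0$.

For (ii), let $\sigma(x):=\sum_m\ga_m\Theta_m(x)$, and let all $n_i\to\infty$. This is legitimate coefficientwise in $z$ for generic $x$, and $q$-adically if the $x_i$ are integer powers of $q$. The limit of $(q)_\infty^{r-1}\Theta_n(x)$ is $\sigma(x)$ by \eqref{phi} and $\sigma(x')$ by \eqref{br}. So $\sigma(x)=1$ by induction, and $\sigma(X)=1$ is the claim.
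\end{proof}

\begin{Remark}
We included proofs because we need these facts for shifted pairs, but they are essentially known. The $H_j$ are the $q$-Toda Hamiltonians \cite{E,FFJMM,DK}, and Corollary~\ref{cons}(ii) is Hua's identity \cite{H}. Formula \eqref{br} is a $q$-analogue of a recursion of Ishii and Stade \cite{IS}. Labelle \cite{L} proved its case $z_1=\dots=z_{r-1}=1$ by the same method.
\end{Remark}

\section{The Bailey tree}

Put $Y_{i,t}:=q^{-n_i^{(t)}}$, so that $Y_{0,t}=Y_{r,t}=1$. For a Laurent polynomial $F$ in the $Y_{i,t}$ with $0\leq t\leq L$, and fixed $n^{(0)}$ and $n^{(L)}$, define the finite sum
$$\langle F\rangle_L:=\sum_{n^{(1)},\dots,n^{(L-1)}}F\prod_{t=1}^LB\big(n^{(t-1)},n^{(t)}\big).$$
If $F$ involves only the times $1\leq t\leq L$, and $y$ is fixed, define also
$$[F]_L:=\sum_{n^{(1)},\dots,n^{(L)}}\ga_{n^{(1)}}\,F\,\Phi_{n^{(L)};y}\prod_{t=2}^LB\big(n^{(t-1)},n^{(t)}\big).$$
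This converges coefficientwise in $z$ in case (G), and $q$-adically in case (S) by Corollary~\ref{cons}(i).

Our aim is to move a sum over tableaux forward in time by one unit. We do this for one index $p$ at a time. Fix $1\leq p<r$ and set
$$a_t:=\frac{x_{p+1}Y_{p+1,t}}{Y_{p,t-1}},\quad b_t:=\frac{x_pY_{p,t}}{Y_{p-1,t}},\quad a'_t:=\frac{x_{p+1}Y_{p+1,t}}{Y_{p,t}},\quad b'_t:=\frac{x_pY_{p,t+1}}{Y_{p-1,t}}.$$

\begin{Proposition}\label{parts}
Let $U\subseteq\{1,\dots,L-1\}$, and let $G$ involve no variable $Y_{p,t}$. Then
$$\Big\langle G\prod_{t\in U}(a_t+b_t)\Big\rangle_L=\Big\langle G\prod_{t\in U}(a'_t+b'_t)\Big\rangle_L.$$
The same holds for $[\,\cdot\,]_L$ if $G$ involves only positive times and $a_1$ is replaced by $0$.
\end{Proposition}
\begin{proof}
We replace the factors one by one, in decreasing order of $t$. When the factor of index $t$ is treated, the other factors do not involve $Y_{p,t}$: the unprimed ones contain $Y_{p,t'}$ only for $t'<t$, and the primed ones only for $t'>t$. Write $u=n_p^{(t)}$, $A=n_p^{(t-1)}$, $C=n_p^{(t+1)}$ and $v=n_{p-1}^{(t)}+n_{p+1}^{(t)}$. The product of the $B$'s depends on $u$ only through $\varphi(u)$, where
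$$\varphi(u):=\frac{z_p^uq^{u^2-vu}}{(q)_{A-u}(q)_{u-C}},\qquad\psi(u):=x_pq^{n_{p-1}^{(t)}}\frac{z_p^uq^{u^2-u-vu}}{(q)_{A-u}(q)_{u-C-1}}.$$
Since $(1-q^j)/(q)_j=1/(q)_{j-1}$ for all $j\in\Z$, we have
$$\varphi(u)(b_t-b'_t)=\psi(u),\qquad\varphi(u)(a'_t-a_t)=\psi(u+1).$$
So the sum of $\varphi(u)(a_t+b_t-a'_t-b'_t)$ over $u\in\Z$ telescopes to $0$. For $[\,\cdot\,]_L$ and $t=1$, delete the factors $1/(q)_{A-u}$ and put $q^A=0$. The same equations hold, and $\psi(u)\to0$ as $u\to\infty$.
\end{proof}

For $0\leq p<r$, let $w_p(T)$ be the product over the boxes of $T$ of
$$x_i\,\frac{Y_{i,\,t+\chi(i\leq p)}}{Y_{i-1,\,t-1+\chi(i\leq p+1)}},$$
where $i$ is the entry, $t$ is the time, and $\chi$ is $1$ if its argument is true and $0$ otherwise. Then $w_0=w$, and $w_{r-1}$ is $w$ with all times increased by one. The weights $w_{p-1}$ and $w_p$ differ only at the entries $p+1$ and $p$. These contribute $a_t$ and $b_t$ to $w_{p-1}$, and $a'_t$ and $b'_t$ to $w_p$. No other entry involves a variable $Y_{p,t}$. Note that
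\begin{equation}\label{cancel}
b_ta_{t+1}=b'_ta'_{t+1}=x_px_{p+1}Y_{p+1,t+1}/Y_{p-1,t}.
\end{equation}

We group tableaux as Bender and Knuth did \cite{BK}. A \emph{$p$-class} consists of all tableaux of a given shape with prescribed entries outside $\{p,p+1\}$, in prescribed boxes. The remaining boxes form a skew diagram whose columns have length at most two. A column of length two contains $p+1$ above $p$. The boxes in columns of length one are called \emph{free}. By \eqref{cancel}, the boxes that are not free have a total weight $G$ which is constant on the class, is the same for $w_{p-1}$ and $w_p$, and involves no $Y_{p,t}$.

\begin{Proposition}\label{class}
Let $\mathcal C$ be a $p$-class whose free boxes have times in $\{1,\dots,L-1\}$, and for which $G$ involves only times in $\{0,\dots,L\}$. Then
$$\Big\langle\sum_{T\in\mathcal C}w_{p-1}(T)\Big\rangle_L=\Big\langle\sum_{T\in\mathcal C}w_p(T)\Big\rangle_L.$$
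If $G$ involves only positive times, the same holds for $[\,\cdot\,]_L$, provided that we omit on the left the tableaux in which a free box of time $1$ contains $p+1$.
\end{Proposition}
\begin{proof}
A free box in a lower row lies strictly to the left of any free box in a higher row. So the free boxes have distinct times. They may be filled with $p$ and $p+1$ in any way such that no $p$ has $p+1$ as its right neighbour. Two violations of this rule cannot share a box. Inclusion--exclusion therefore gives
$$\sum_{T\in\mathcal C}w_{p-1}(T)=G\sum_{\mathcal M}(-1)^{|\mathcal M|}\prod_{\{t,t+1\}\in\mathcal M}b_ta_{t+1}\prod_{t\in U(\mathcal M)}(a_t+b_t).$$
Here free boxes are named by their times, $\mathcal M$ runs over the sets of disjoint pairs of horizontally adjacent free boxes, and $U(\mathcal M)$ is the set of free boxes not covered by $\mathcal M$. The same formula with primes holds for $w_p$. Now use \eqref{cancel} and Proposition~\ref{parts}. Omitting the stated tableaux amounts to setting $a_1=0$.
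\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}]
Let $x$ be generic, and define $O(n^{(0)},n^{(L)}):=\langle\sum_Tw(T)\rangle_L$. Then $\langle\sum_Tw_0(T)\rangle_{L+1}$ is the matrix $OB$, and $\langle\sum_Tw_{r-1}(T)\rangle_{L+1}$ is $BO$. Proposition~\ref{class}, summed over all $p$-classes and used for $p=1,\dots,r-1$, gives $OB=BO$. If all $n^{(t)}$ equal $y$, then \eqref{weight} equals $X_i$, so that $O(y,y)=\ga_y^Ls_{\la/\mu}(X)$. By Proposition~\ref{eigen},
\begin{equation}\label{kernel}
\sum_mO(n,m)\Phi_{m;y}=\ga_y^L\,s_{\la/\mu}(X)\,\Phi_{n;y}.
\end{equation}
By Corollary~\ref{cons}(i) this identity specialises to case (S). Multiply it by $\alpha_y$ and sum over $y$. In both cases all sums are finite.
\end{proof}

Theorem~\ref{limit} is not simply the limit $n\to\infty$ of Theorem~\ref{tree}, as that would cost $\la_1+\la'_1-1$ steps. We have to slide the diagram past the start of the chain.

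\begin{proof}[Proof of Theorem~\ref{limit}]
We first fix $y$ and prove
\begin{equation}\label{goal}
[F]_k=\ga_y^k\,s_\la(X)/D(x).
\end{equation}
By Proposition~\ref{eigen},
\begin{equation}\label{extra}
[F]_{L+1}=\ga_y[F]_L\qquad\text{if $F$ involves only times at most $L$.}
\end{equation}

Consider first $F=R_\la$. Viewing $G_\nu$ as a function of $n^{(1)}$, we have
$$H_j^*G_\nu=\sum_{|I|=j}\ \prod_{p\in I^+}(1-q^{\nu_{p+1}-\nu_p})\,G_{\nu+1_I},$$
where $1_I$ is the indicator vector of $I$. The coefficient vanishes unless $\nu+1_I$ is a partition, and it is the coefficient of $P_{\nu+1_I}$ in the Pieri rule for $e_jP_\nu$ \cite[Chapter~VI, (6.24)]{M2}. So the linear map $P_\nu\mapsto G_\nu$ turns multiplication by $e_j$ into $H_j^*$. Proposition~\ref{toda} gives $[H_j^*g]_1=e_j(X)[g]_1$, and Corollary~\ref{cons}(ii) gives $[1]_1=\ga_y/D(x)$. Since the $e_j$ generate the symmetric polynomials, we obtain with \eqref{extra}
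\begin{equation}\label{whit}
[G_\nu]_k=\ga_y^k\,P_\nu(X)/D(x),
\end{equation}
and \eqref{goal} follows.

Now consider $F=F_\la$. For $d\geq1$, give the box $(s,c)$ the time $c-s+d$. Call it \emph{raised} if its entry exceeds $\la'_c-s+1$. The raised boxes of a column are its top boxes. For $0\leq p<r$, say that $T$ is \emph{$(d,p)$-admissible} if every raised box, with entry $i$ and time $t$, satisfies
$$t\geq1\quad\text{if }i\leq p+1,\qquad\qquad t\geq2\quad\text{if }i\geq p+2.$$
Let $F^{d,p}$ be the sum of $w_p(T)$ over these tableaux. A raised entry is at least $2$, so
$$F^{1,0}=F_\la,\qquad F^{d,r-1}=F^{d+1,0}.$$

\emph{Step 1: if $T$ is $(d,p)$-admissible, then $w_p(T)$ involves only positive times.} For the factors from raised boxes, this is the definition. The other boxes of a column have entries $1,\dots,e$, and if $e\geq1$ their product telescopes to $x_1\cdots x_eY_{e,t+\chi(e\leq p)}$, where $t$ is the time of the entry $e$. If this entry is in the first row, then $t\geq1$. Otherwise the box above it is raised, with time $t+1$ and an entry $i\geq e+2$. If $i\geq p+2$, then $t\geq1$. If $i\leq p+1$, then $t\geq0$ and $e\leq p$.

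\emph{Step 2: $[F^{d,p-1}]_L=[F^{d,p}]_L$ for $1\leq p<r$ and $L\geq\la_1+d$.} A $(d,p-1)$-admissible tableau is $(d,p)$-admissible. So it suffices to consider a $p$-class $\mathcal C$ that contains a $(d,p)$-admissible tableau $T$.

We claim that all free boxes have time at least $1$. A free box of $T$ that contains $p+1$ is raised, since it has no $p$ below it, so its time is at least $1$. Suppose that a free box contains $p$ and has time $t\leq0$. It is not in the first row, and the box above it contains at least $p+2$. That box is raised and has time $t+1\leq1$, a contradiction.

Boxes of positive time with entry $p$ or $p+1$ never violate $(d,p)$-admissibility. So all of $\mathcal C$ is $(d,p)$-admissible, and by Step~1 the weight $G$ involves only positive times. A tableau in $\mathcal C$ fails to be $(d,p-1)$-admissible exactly when some raised box of time $1$ contains $p+1$. Such a box is free, since otherwise the box below it would be raised and have time $0$. Conversely, a free box containing $p+1$ is raised. Step~2 is thus the second part of Proposition~\ref{class}.

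\emph{Step 3.} Take $L\geq\max(k,\la_1+r+1)$. By Step~2, $[F_\la]_L=[F^{r+1,0}]_L$. For $d=r+1$ all times are at least $2$, so every tableau is $(d,0)$-admissible. We may then apply \eqref{kernel} to the $L-1$ steps from $n^{(1)}$ to $n^{(L)}$. With Corollary~\ref{cons}(ii) this gives
$$[F_\la]_L=\ga_y^{L-1}s_\la(X)\sum_n\ga_n\Phi_{n;y}=\ga_y^L\,s_\la(X)/D(x).$$
Since $F_\la$ involves only times at most $\la_1\leq k$, we deduce \eqref{goal} from \eqref{extra}.

It remains to multiply \eqref{goal} by $\alpha_y$, sum over $y$, and interchange the sums. In case (G), each power of $z$ occurs in finitely many terms. In case (S), the terms of $[F_\la]_k$ and $[G_\nu]_k$ have nonnegative coefficients after division by $\prod_{i<j}(q)_{h_j-h_i}$. So each term has order at least that of the whole sum, which is at least $\ord\ga_y^k-O(1+\|y\|)$ by \eqref{goal} and \eqref{whit}. The hypothesis on $\alpha_y$ then makes the double family summable.
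\end{proof}

\section{Applications of the Bailey tree}

We start with the unit pair. Write $X^{-1}:=(X_1^{-1},\dots,X_r^{-1})$.

\begin{Proposition}\label{unit}
For generic $x$, the following is a Bailey pair, and $\alpha_y\in\Q(q)[[z]]$:
$$\alpha_y=\ga_y^{-1}\Phi_y(X^{-1})\frac{D(x)}{D(X)},\qquad\beta_n=\delta_{n,0}.$$
\end{Proposition}
\begin{proof}
Let $V(n,y):=\Phi_{n-y}(X)$ and $W(y,m):=\ga_m\ga_y^{-1}\Phi_{y-m}(X^{-1})$, and let $\Gamma$ be the diagonal matrix of the $\ga_y$. We know that $BV=V\Gamma$. As $\ga_{y-j}/\ga_y=\ga_j(X^{-1})$, equation \eqref{phi} also gives $WB=\Gamma W$. So $WV$ commutes with $\Gamma$ and is diagonal, hence the identity. Thus $VW$ is the identity as well, and its column of index $0$ is \eqref{pair}. Finally, $\alpha$ solves a triangular system over $\Q(q)[[z]]$ whose diagonal entries are units.
\end{proof}

This pair underlies the bosonic formulas of \cite{FFJMM,FJM}. Inserting it into Theorem~\ref{limit}, with $k+1$ in place of $k$, gives the following result.

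\begin{Theorem}[$\mathrm{A}_{r-1}$ Rogers--Selberg identity]\label{rs}
Let $k\geq1$, and let $F=F_\la$ with $\la_1\leq k+1$, or $F=R_\la$. With $n^{(k+1)}:=0$, we have
\begin{equation}\label{rseq}
\sum_{n^{(1)}\geq\dots\geq n^{(k)}\geq0}F\prod_{t=1}^k\frac{z^{n^{(t)}}q^{Q(n^{(t)})}}{(q)_{n^{(t)}-n^{(t+1)}}}
=\sum_{y\geq0}z^{ky}q^{kQ(y)}\,\frac{s_\la(X)\,\Phi_y(X^{-1})}{D(X)}.
\end{equation}
\end{Theorem}

Every term of the next identity has nonnegative coefficients.

\begin{Corollary}\label{hua}
For every $\la$ with at most $r$ parts,
$$\sum_{n^{(1)}\geq n^{(2)}\geq\cdots}F_\la\prod_{t\geq1}\frac{z^{n^{(t)}}q^{Q(n^{(t)})}}{(q)_{n^{(t)}-n^{(t+1)}}}=\frac{s_\la(x)}{\prod_{i<j}(qx_j/x_i)_\infty},$$
where the sum is over the sequences that are eventually zero. At $x_i=q^i$ the right-hand side equals $x^\la\prod_{i<j}(1-q^{\la_i-\la_j+j-i})/(q^{j-i})_\infty$.
\end{Corollary}
\begin{proof}
Let $k\to\infty$ in \eqref{rseq}. Only $y=0$ survives on the right. The last claim is the principal specialisation of $s_\la$.
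\end{proof}

\begin{Remark}
The case $\la=\varnothing$ of Theorem~\ref{rs} is due to Feigin, Feigin, Jimbo, Miwa and Mukhin \cite{FFJMM}; see also \cite{FJM}. For $r=3$, Theorem~\ref{rs} and Corollary~\ref{hua} correspond to Theorem~1.4 of \cite{W2} and its corollary, which settled \cite[Conjecture~3.1]{KR}. There the factor $F_\la$ is replaced by a difference of two monomials.
\end{Remark}

We turn to shifted pairs. From now on $x_i=q^i$, so that all $z_i$ equal $q$. For $\tau\in\Z$ define
\begin{equation}\label{seed}
g_{n;\tau}:=\sum_{u\in\Z^{r-1}}q^{r(r+\tau)Q(u)+\tau|u|}\,\Phi_{n;ru}\prod_{1\leq i<j\leq r}\frac{1-X_j/X_i}{(q)_{j-i}},
\end{equation}
where $X$ is attached to $y=ru$. By Corollary~\ref{cons} this sum terminates, and \eqref{br} makes each term explicit. Up to normalisation, these are the seeds proposed in \cite[Section~9]{W2}. Note that they do not depend on $\la$.

\begin{Theorem}[$\mathrm{A}_{r-1}$ Kanade--Russell identities]\label{kr}
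Let $k\geq1$ and $\tau\in\Z$ be such that $M:=r(k+1)+\tau\geq1$. Let $F=F_\la$ with $\la_1\leq k$, or $F=R_\la$. Then
\begin{multline}\label{kreq}
\sum_{n^{(1)}\geq\dots\geq n^{(k)}\geq0}\frac{q^{\sum_{t=1}^k(Q(n^{(t)})+|n^{(t)}|)}}{\prod_{t=1}^{k-1}(q)_{n^{(t)}-n^{(t+1)}}}\;x^{-\la}F\;g_{n^{(k)};\tau}\\
=\frac{(q^M;q^M)_\infty^{r-1}}{(q)_\infty^{r(r-1)/2}}\prod_{1\leq i<j\leq r}\theta\big(q^{\la_i-\la_j+j-i};q^M\big).
\end{multline}
\end{Theorem}
\begin{proof}
Equation \eqref{seed} says that $\beta_n=g_{n;\tau}$ belongs to a shifted pair whose $\alpha$ is supported on $r\Z^{r-1}$. Write $\bar u_i:=u_i-u_{i-1}$, so that $X_i=q^{i-r\bar u_i}$. If $\alpha_{ru}\neq0$, then the integers $r\bar u_j-j$ are distinct and add up to $-(1+\dots+r)$. Their $p$ largest thus add up to at least $-(1+\dots+p)$, and \eqref{supp} shows that $g_{n;\tau}=0$ unless $n\geq0$.

Put $E(u):=rQ(u)+|u|=\sum_i(r\bar u_i^2/2-i\bar u_i)$. Then $\ga_{ru}=q^{rE(u)}$ and
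$$\ga_{ru}^k\alpha_{ru}=q^{ME(u)-r|u|}\prod_{i<j}\frac{1-X_j/X_i}{(q)_{j-i}}.$$
As $M\geq1$, Theorem~\ref{limit} applies. Since $D(x)\prod_{i<j}(q)_{j-i}=(q)_\infty^{r(r-1)/2}$, it remains to evaluate
$$\mathcal S:=\sum_uq^{ME(u)-r|u|}s_\la(X)\prod_{i<j}(1-X_j/X_i).$$
Let $\omega:=q^M$, $\zeta_j:=q^{\la_j+r-j}$ and $\kappa:=\sum_ii(r-i)$. We have
$$s_\la(X)\prod_{i<j}(1-X_j/X_i)=\det\big(X_i^{\la_j+r-j}\big)\prod_iX_i^{i-r},\qquad\prod_iX_i^{i-r}=q^{r|u|-\kappa}.$$
Hence
$$\mathcal S=q^{-\kappa}\sum_u\sum_{\pi\in\mathfrak S_r}\operatorname{sgn}(\pi)\prod_{i=1}^r\omega^{r\bar u_i^2/2-i\bar u_i}\,\zeta_{\pi(i)}^{\,i-r\bar u_i}.$$
Substitute $v_{\pi(i)}=-\bar u_i$. The sum over $\pi$ becomes the Vandermonde determinant $\det((\zeta_j\omega^{v_j})^i)$, and $q^{-\kappa}\prod_j\zeta_j^j=x^\la$. We get
$$\mathcal S=x^\la\sum_{\substack{v\in\Z^r\\v_1+\dots+v_r=0}}\prod_{j=1}^r\zeta_j^{rv_j}\omega^{r\binom{v_j}{2}+jv_j}\prod_{i<j}\big(1-\omega^{v_i-v_j}\zeta_i/\zeta_j\big).$$
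By the $\mathrm{A}_{r-1}^{(1)}$ Macdonald identity \cite{M1}, the last sum equals $(\omega;\omega)_\infty^{r-1}\prod_{i<j}\theta(\zeta_i/\zeta_j;\omega)$.
\end{proof}

\begin{Remark}
If $\la_1-\la_r\leq M-r$, the numerator on the right of \eqref{kreq} is the principally specialised Weyl--Kac numerator of the weight $(M-r-\la_1+\la_r)\Lambda_0+\sum_{i<r}(\la_i-\la_{i+1})\Lambda_i$. Every dominant weight of every level is covered, in two ways. One may keep $k$ and $\tau$ fixed and use $R_\la$. Or one may use $F_\la$, taking $k\geq\la_1$ and letting $\tau$ be negative if necessary.
\end{Remark}

\begin{Remark}
For $r=2$ one has $g_{n;1}=1/(q)_n$ and $g_{n;0}=1/(q^2;q^2)_n$, and \eqref{kreq} with $F=F_{(a)}$ gives \eqref{ag} and Bressoud's companion for even moduli. The coefficients of $R_{(m)}$ are then, up to signs and powers of $q$, the $q$-binomial coefficients $\left[{m-j\atop j}\right]$ of the shifted pair in \cite{J}. If $G_\nu$ is used in place of $R_\la$, then \eqref{whit} evaluates the multisum as a combination of products with Kostka--Foulkes coefficients. These two mutually inverse families are rank $r$ counterparts of the $m$-versions in \cite{GIS,J}.
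\end{Remark}

Even for $r=3$ the sums differ from the known ones. The seeds with $\tau\in\{-1,0,1\}$ are evaluated in \cite{ASW,W2}, and in particular $g_{n;1}=1/\big((q)_{n_1}(q)_{n_2}(q)_{n_1+n_2+1}\big)$. We obtain a form of the Kanade--Russell identities without their factor $1-q^{n_1^{(a)}+n_2^{(b)}+1}$.

\begin{Corollary}
Let $r=3$, $a\geq0$, $b\geq1$, $a+b\leq k$ and $M=3k+4$. With $n^{(k+1)}:=0$, we have
\begin{multline*}
\sum_{j=0}^a\ \sum_{n^{(1)}\geq\dots\geq n^{(k)}\geq0}\frac{q^{\ell_j+\sum_{t=1}^k(Q(n^{(t)})+|n^{(t)}|)}}{(q)_{|n^{(k)}|+1}\prod_{t=1}^k(q)_{n^{(t)}-n^{(t+1)}}}\\
=\frac{(q^M;q^M)_\infty^2}{(q)_\infty^3}\,\theta(q^{a+1};q^M)\,\theta(q^{b+1};q^M)\,\theta(q^{a+b+2};q^M),
\end{multline*}
where $\ell_j:=j+\sum_{t=b}^{b+j-1}n_1^{(t)}-\sum_{t=b+j+1}^{a+b}n_1^{(t)}-\sum_{t=1}^{b+j}n_2^{(t)}$.
\end{Corollary}
\begin{proof}
Take $\la=(a+b,b)$ and $\tau=1$ in Theorem~\ref{kr}. In an admissible tableau the first column contains $2$ above $1$, hence so do the first $b$ columns. The rest of the first row consists of $j$ entries $2$ followed by $a-j$ entries $1$. This tableau has $x^{-\la}w(T)=q^{\ell_j}$.
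\end{proof}

\section{Concluding remarks}

For $r\geq4$ the seed \eqref{seed} is a terminating but alternating sum, and finding a manifestly positive form for it is the second problem of \cite{W2}. Theorem~\ref{kr} shows that nothing else is missing: a positive formula for one $\tau$ would at once make \eqref{kreq} manifestly positive for all $k$ and all $\la$ with $\la_1\leq k$.

When $\la_1>k$ and the seed is kept fixed, our factor $R_\la$ has signs, as does the Kanade--Russell factor for $r=3$. We do not know a factor as short as theirs that covers, in every rank, the weights with $\la_i-\la_{i+1}\leq k$ for all $i$.

Finally, Proposition~\ref{parts} involves only one node of the Dynkin diagram and its neighbours. It would be interesting to replace the tableaux by $q$-characters of types $\mathrm{D}$ and $\mathrm{E}$. There the free boxes would no longer have distinct times, and we expect that the $t$-analogues of $q$-characters would be needed.

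\end{document}
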